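# Conformal Behavior for All Groups and Representations and a First Term from Six Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the anomalous dimension of the mass at the infrared fixed point of vector-like gauge theories, for every simple gauge group and every irreducible fermion representation. We use the scheme independent expansion $\gamma_*=\sum_jK_jz^j$, where $z=1-N_f/\bar N_f$ and asymptotic freedom is lost at $\bar N_f$. It has so far been known through fourth order.

We show that at every order $K_j$ equals a number fixed by quenched QED, up to a correction bounded by $C_2(G)/C_2(r)$ times a constant independent of group and representation. The recent six loop QED beta function then gives the first fifth order coefficient, $K_5\to(26678-19616\zeta_3+23360\zeta_5)/243$, in the limit of large $C_2(r)/C_2(G)$.

Without taking any limit, we prove that $K_1,\dots,K_4$ are always positive and are smallest for two colors and fundamental flavors. This settles the positivity conjecture of Ryttov and Shrock through fourth order. Together with upper bounds, it places the point where the fourth order $\gamma_*$ reaches unity between $0.457\bar N_f$ and $0.75\bar N_f$ in every such theory.

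## I. Introduction

An asymptotically free gauge theory with enough fermions flows to an interacting infrared fixed point, as was recognized by Caswell and by Banks and Zaks [1]. The anomalous dimension $\gamma_*$ of the mass governs the scaling of such a theory. It also enters most estimates of where the conformal window ends.

How far can a perturbative value of $\gamma_*$ be trusted? Ryttov [2] addressed this question by comparing four loop results in the $\overline{\rm MS}$, RI′ and mMOM schemes, for $SU(N)$ and four representations. He found that the higher loop values lie below the two loop one, and he used the spread between the schemes to estimate $\gamma_*$. The comparison was later extended to further schemes and to five loops [3]. Exceptional groups and spinors were treated at four loops in [4].

The scheme dependence disappears if one expands in $\bar N_f-N_f$ [1,5]. With the five loop beta function [6], Ryttov and Shrock carried this expansion to fourth order for $\gamma_*$, and to fifth order for the slope $\beta'_*$ of the beta function [7]. These series underlie the resummations and conformal window estimates of [8,9].

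Two questions remain. The first concerns the next order. It requires the six loop nonabelian beta function, for which only partial results and Padé estimates are available [10]. The second concerns the signs. Ryttov and Shrock conjectured that the coefficients are positive for every simple group and representation. They verified this through fourth order for the fundamental, adjoint and two-indexed representations of the classical groups [7,11]. To our knowledge the general case was open already at third order.

In this paper we answer the second question through fourth order, with optimal lower bounds. We answer the first in the limit of a large fermion Casimir, where the fixed point reduces to a problem in quenched QED. The six loop QED result of Li, Luo, Yang and Zhu [12] then gives one more order for both $\gamma_*$ and $\beta'_*$. The closest earlier idea that we know of is the $N\to0$ limit of Brodsky and Huet [13], in which $SU(N)$ perturbation theory becomes abelian. Here we keep an actual nonabelian group, whose gluons supply the asymptotic freedom, and we control the corrections uniformly. The fifth order term at finite Casimir is not obtained.

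Section II fixes the setup, Section III presents the results and Section IV concludes. Appendix A lists the published input. Appendices B and C contain the group theory and the proof of the bounds.

## II. Generalities

Consider $N_f$ massless Dirac fermions in a nontrivial irreducible representation $r$ of a compact simple group $G$. We normalize the generators so that $C_2(G)=1$. With $a=\alpha/4\pi$ we write

$$
\mu\frac{da}{d\mu}=\beta=-2\sum_{\ell\ge1}b_\ell a^{\ell+1},\qquad \gamma=\sum_{\ell\ge1}c_\ell a^\ell ,
$$

where $\bar\psi\psi$ has dimension $3-\gamma$. We also define

$$
\rho=\frac{C_2(r)}{C_2(G)},\qquad D=7+11\rho,\qquad \bar N_f=\frac{11}{4T(r)},\qquad z=1-\frac{N_f}{\bar N_f},\qquad x=T(r)N_f=\frac{11}{4}(1-z).
$$

One always has $\rho\ge3/8$, with equality only for the doublet of $SU(2)$; see Appendix B.

In these variables $b_1=11z/3$, and $b_2=-D$ at $z=0$. The equation

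$$
\sum_{\ell\ge1}b_\ell a^{\ell-1}=0 \tag{1}
$$

therefore has a unique power series solution $a_0=11z/(3D)+O(z^2)$. We set

$$
\gamma_*=\gamma(a_0)=\sum_{j\ge1}K_jz^j,\qquad \beta'_*=\beta'(a_0).
$$

The coefficient $K_j$ involves $b_1,\dots,b_{j+1}$ and $c_1,\dots,c_j$. In the notation of [7] it equals $\kappa_j\bar N_f^{\,j}$.

A redefinition of the coupling and the mass with coefficients polynomial in $N_f$ maps solutions of (1) to solutions, and it shifts $\gamma$ by a multiple of $\beta$. Hence the $K_j$ are the same in $\overline{\rm MS}$ and in the Landau gauge RI′ and mMOM schemes [5]. We calculate in $\overline{\rm MS}$. All statements below concern these coefficients, and convergence of the series is not assumed.

## III. Discussion of Results

### A. Large Casimir at every order

Let $f_\ell$ be the coefficient of $N_fa^{\ell+1}$ in $da/d\ln\mu^2$ for QED. Let $h_\ell$ be the $N_f$ independent part of $c_\ell$ in QED. Put

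$$
F(y)=\sum_{\ell\ge1} f_\ell y^{\ell-1},\qquad H(y)=\sum_{\ell\ge1} h_\ell y^\ell ,
$$

and define numbers $K_j^\infty$ by

$$
\frac34F(y_0)=\frac{\bar N_f}{N_f}=\frac1{1-z},\qquad H(y_0)=\sum_{j\ge1}K_j^\infty z^j . \tag{2}
$$

Our first result is that **for each $j$ there is a constant $M_j$, independent of $G$ and $r$, such that**

$$
|K_j-K_j^\infty|\le \frac{M_j}{\rho}. \tag{3}
$$

The group may change as $\rho$ grows, as it does for the spinors of $SO(N)$. Since $\rho\ge3/8$, each $K_j$ is also bounded over the set of all theories.

To prove (3), obtain $b_\ell$ from the simple pole of the background field self-energy [14], and $c_\ell$ from the simple poles of the fermion self-energy. Write each four gluon vertex as a sum of products of two structure constants. Closing the external lines turns the color factor of an $\ell$ loop diagram into a connected graph $\Gamma$ with $2\ell$ cubic vertices.

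Suppose that $\Gamma$ has $k$ fermion loops and $v$ structure constants. Let $w(\Gamma)$ be its value divided by $T(r)^kd(G)$. The subtraction of divergences acts on the momentum integrals and leaves the color factors unchanged. Using $\rho\,d(r)=T(r)\,d(G)$, we therefore have

$$
b_\ell=\sum_\Gamma n_\Gamma\,x^kw(\Gamma),\qquad c_\ell=\rho\sum_\Gamma n'_\Gamma\,x^{k-1}w(\Gamma).
$$

The sums are finite, and $n_\Gamma,n'_\Gamma$ are pure numbers. In Appendix B we prove that for $\ell\ge2$

$$
w(\Gamma)=\begin{cases}\rho^{\ell-1}+O(\rho^{\ell-2}) & \text{if } k=1,\ v=0,\\[2pt] O(\rho^{\ell-2})&\text{otherwise,}\end{cases} \tag{4}
$$

with constants that depend only on $\Gamma$.

The diagrams with $k=1$ and $v=0$ are exactly those of quenched QED. For $\ell\ge2$ we conclude that

$$
\rho^{1-\ell}b_\ell=-f_\ell\,x+O(1/\rho),\qquad \rho^{-\ell}c_\ell=h_\ell+O(1/\rho). \tag{5}
$$

These estimates hold for each coefficient of the polynomials in $x$. At one loop $b_1=\frac{11}3-f_1x$ and $c_1=h_1\rho$ exactly.

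Now set $y=\rho a$. Equation (1) becomes $xF(y)=11/3$, which is (2), up to terms with coefficients $O(1/\rho)$. Solve it order by order in $z$. Then $K_j$ is a fixed polynomial in finitely many of the rescaled coefficients (5), divided by a power of $D/\rho=11+7/\rho$. The arguments of this polynomial are bounded and lie within $O(1/\rho)$ of their limits. The denominator stays away from zero. This proves (3).

The same reasoning applied to $\beta'_*=-2a_0^2\,\partial_a\sum_\ell b_\ell a^{\ell-1}$ gives, at each order in $z$,

$$
\rho\,\beta'_*=2x\,y_0^2F'(y_0)+O(1/\rho). \tag{6}
$$

### B. The fifth order

Put $\delta=\dfrac{z}{3(1-z)}$. With the coefficients in Appendix A, the first equation in (2) reads

$$
\delta=y-\tfrac12y^2-\tfrac{23}2y^3+\left(\tfrac{4157}{24}+32\zeta_3\right)y^4+\left(-\tfrac{39239}{24}+1472\zeta_3-3200\zeta_5\right)y^5+\dots
$$

The last term is the six loop one. The inverse series is

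$$
y_0=\delta+\tfrac12\delta^2+12\delta^3+y_4\delta^4+y_5\delta^5+\dots,
$$

$$
y_4=-\tfrac{863}6-32\zeta_3,\qquad y_5=\tfrac{4720}3-1568\zeta_3+3200\zeta_5 .
$$

The coefficient of $\delta^5$ in $H(y_0)$ is $h_1y_5+h_2(2y_4+12)+\frac{147}4h_3+2h_4+h_5$. Altogether

$$
H(y_0)=6\delta+6\delta^2+204\delta^3-(912+864\zeta_3)\delta^4+(25472-9248\zeta_3+23360\zeta_5)\delta^5+\dots
$$

Expanding in $z$ gives

$$
K_1^\infty=2,\qquad K_2^\infty=\frac83,\qquad K_3^\infty=\frac{98}9,\qquad K_4^\infty=\frac{416}{27}-\frac{32}3\zeta_3\approx2.585,
$$

$$
\boxed{\;K_5^\infty=\frac{26678-19616\,\zeta_3+23360\,\zeta_5}{243}\approx112.43\;} \tag{7}
$$

The first four values agree with the large $\rho$ limits of the published coefficients (A1), which is a check on (2).

Equation (6) gives the slope to sixth order:

$$
\lim_{\rho\to\infty}\rho\beta'_*=22(1-z)\Big[\delta^2-\tfrac{47}4\delta^4+\left(\tfrac{3737}{12}+64\zeta_3\right)\delta^5-\left(\tfrac{18433}4-4608\zeta_3+9600\zeta_5\right)\delta^6+\dots\Big]. \tag{8}
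$$

Equation (7) and the last term of (8) lie one order beyond [7].

By (3) and (7), $K_5$ is positive whenever $\rho$ exceeds a constant that does not depend on the group. So for every simple group, $K_5>0$ for all but finitely many irreducible representations. We have no numerical value for this constant, since $M_5$ involves unknown six loop integrals.

The size of (7) is also informative. In the limit, the truncated series reaches $\gamma_*=1$ at $z=0.279$, $0.276$ and $0.255$ at third, fourth and fifth order. An error estimate based on the fourth order term would have been far too small in this example.

Large $\rho$ means small $\bar N_f$. For $SU(2)$, a single Dirac flavor destroys asymptotic freedom from spin two onward. Equations (7) and (8) are thus exact statements about the expansion coefficients, with $N_f$ continuous as it always is in this expansion. They are not predictions for a theory with an integer number of flavors. The next result covers such theories as well.

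### C. Bounds for all theories

**For every simple $G$ and every nontrivial irreducible $r$,**

$$
\begin{aligned}
0.7415\ldots&\le K_1<2, &\qquad 0.8870\ldots&\le K_2<8/3,\\
0.8056\ldots&\le K_3<98/9, &\qquad 2.3815\ldots&\le K_4<27 .
\end{aligned} \tag{9}
$$

**The four lower bounds are the values for the doublet of $SU(2)$, and no other theory attains any of them.** The first three upper bounds are optimal by (3). The fourth is not claimed to be. The proof is in Appendix C, and Table I shows examples.

| $G$ | $d(r)$ | $\rho$ | $K_1$ | $K_2$ | $K_3$ | $K_4$ | $K_5$ |
|---|---|---|---|---|---|---|---|
| $SU(2)$ | 2 | 3/8 | 0.742 | 0.887 | 0.806 | 2.382 | |
| $SU(3)$ | 3 | 4/9 | 0.822 | 1.033 | 1.067 | 2.727 | |
| $G_2$ | 7 | 1/2 | 0.880 | 1.138 | 1.304 | 2.821 | |
| $SO(7)$ | 8 | 21/40 | 0.904 | 1.183 | 1.458 | 3.073 | |
| $SO(9)$ | 16 | 9/14 | 1.005 | 1.371 | 1.914 | 3.491 | |
| $SU(2)$ | 3 | 1 | 1.222 | 1.769 | 2.255 | 8.185 | |
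| $SU(3)$ | 6 | 10/9 | 1.272 | 1.855 | 2.805 | 7.125 | |
| any | | $\infty$ | 2 | 2.667 | 10.889 | 2.585 | 112.43 |

*Table I. The scheme independent coefficients. The rows at finite $\rho$ are evaluations of (A1).*

In particular, the conjecture of [11] holds through fourth order in its full generality. Let $\gamma_*^{(n)}$ be the series truncated at order $n\le4$. In every theory it increases with $n$ and with $z$. At fixed $N_f/\bar N_f$ it is smallest for $SU(2)$ with doublets.

The lower bounds in (9) give $\gamma_*^{(4)}>1$ at $z=0.543$. The upper bounds give $\gamma_*^{(4)}<0.95$ at $z=1/4$. There is therefore a unique $N_f^c<\bar N_f$ at which $\gamma_*^{(4)}=1$, and it obeys

$$
0.457<\frac{N_f^c}{\bar N_f}<0.75 \tag{10}
$$

in every theory. Identifying $N_f^c$ with the end of the conformal window is the usual heuristic and is not part of what we prove.

For the three theories singled out in [2], Table I reproduces the fourth order values of [7]. These are $0.338$ for twelve fundamental flavors of $SU(3)$, $0.556$ for two adjoint flavors of $SU(2)$, and $1.13$ for two sextet flavors of $SU(3)$.

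### D. The three schemes

We finally return to the pattern observed in [2], which was also studied analytically in [15]. Let $\gamma_{n\ell}$ be the $n$ loop anomalous dimension at the $n$ loop zero. Including $b_3$ shifts the zero by $b_3a_0^2/D+O(z^3)$. For every $n\ge3$ this gives

$$
\gamma_{n\ell}-\gamma_{2\ell}=\frac{242\,\rho}{3D^3}\,b_3\big|_{z=0}\,z^2+O(z^3).
$$

The coefficients collected in [2] give

$$
b_3\big|_{z=0}=-\frac{1127+616\rho-132\rho^2}{24}\quad(\overline{\rm MS},\ \text{RI}'),\qquad 
b_3\big|_{z=0}=-\frac{455+330\rho-44\rho^2}{8}\quad(\text{mMOM}).
$$

For mMOM we have restored a factor $T(r)N_f$ in the $C_2(r)^2$ term printed there. Close to $\bar N_f$ the pattern thus holds at all loop orders and in all three schemes when $\rho<6.07$. It is reversed in all three when $\rho>8.70$.

## IV. Conclusion

We have shown that the fixed point expansion of a simple vector-like gauge theory approaches the solution of the quenched QED equation (2) at every order. The error is of order $C_2(G)/C_2(r)$, uniformly in the group and the representation. The six loop QED beta function then fixes the fifth order coefficient of $\gamma_*$ and the sixth order coefficient of $\beta'_*$ in this limit.

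At finite Casimir we have proved the positivity of the first four coefficients for all groups and irreducible representations. Two colors with fundamental flavors is the extremal case, and the fourth order estimate of the conformal window always lies in the range (10).

The fifth order term for the theories simulated on the lattice still requires the nonabelian six loop beta function. Equation (7) will be a check on that calculation. We make no claim about signs beyond the orders treated here.

## Appendix A: Beta Function and Anomalous Dimension of the Mass

The quenched QED coefficients are [6,12,16]

$$
f_1=\tfrac43,\quad f_2=4,\quad f_3=-2,\quad f_4=-46,\quad f_5=\tfrac{4157}6+128\zeta_3,
$$

$$
f_6=-\tfrac{39239}6+5888\zeta_3-12800\zeta_5,
$$

$$
h_1=6,\quad h_2=3,\quad h_3=129,\quad h_4=-\tfrac{1261}4-672\zeta_3,\quad h_5=\tfrac{50995}4+1696\zeta_3+4160\zeta_5 .
$$

The value of $f_6$ is the term linear in $N_f$ in Eq. (5) of [12].

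Define the quartic invariants

$$
p=\frac{d_G^{abcd}d_G^{abcd}}{d(G)},\qquad q=\frac{d_r^{abcd}d_G^{abcd}}{T(r)\,d(G)},\qquad s=\frac{d_r^{abcd}d_r^{abcd}}{T(r)^2d(G)} .
$$

In our variables, Eqs. (3.2)–(3.5) of [7] read

$$
\begin{aligned}
K_1&=\frac{22\rho}D, & K_2&=\frac{121\rho(5+88\rho)(7+4\rho)}{12D^3},\\
K_3&=\frac{1331}{1296}\,\frac{\rho(U_3+D\Phi_3)}{D^5},\qquad & K_4&=\frac{14641}{243}\,\frac{\rho(U_4+D\Phi_4)}{D^7}.
\end{aligned}\tag{A1}
$$

Here $\Phi_4=Pp+Qq+Ss$ and

$$
\begin{aligned}
U_3={}&3(-18473+144004\rho+650896\rho^2+356928\rho^3+569184\rho^4),\\
\Phi_3={}&(-2560+67584\zeta_3)p+(45056-439296\zeta_3)q+(-170368+371712\zeta_3)s,\\
U_4={}&2^{-8}(19515671-131455044\rho+1289299872\rho^2+2660221312\rho^3\\
&\qquad+1058481072\rho^4+6953709312\rho^5+1275715584\rho^6)\\
&-3\zeta_3D^2(4991-17606\rho+33240\rho^2-30672\rho^3+9504\rho^4),\\
P={}&4(5789-4168\rho-6820\rho^2)-16\zeta_3(17206-60511\rho-45012\rho^2)-70400\zeta_5D,\\
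Q={}&-4(41671-125477\rho-53240\rho^2)-192D^2+35200\zeta_5D(10+3\rho)\\
&+\zeta_3\left[40(35168-154253\rho-88572\rho^2)+1440D^2\right],\\
S={}&-121(2569+18604\rho-7964\rho^2)+1056D^2+193600\zeta_5D(1-3\rho)\\
&-\zeta_3\left[88(973-93412\rho-56628\rho^2)+7920D^2\right].
\end{aligned}
$$

With coefficients rounded to the nearest integer,

$$
\begin{aligned}
\Phi_3&=78680\,p-483003\,q+276451\,s,\\
U_4&=-805688-174228\rho+6762432\rho^2+5033780\rho^3+4984854\rho^4+35268502\rho^5+836225\rho^6,\\
P&=-818763+344134\rho+838432\rho^2,\\
Q&=4154673-1896446\rho-2655074\rho^2,\\
S&=576720+4319139\rho-695092\rho^2 .
\end{aligned}
$$

## Appendix B: Group Invariants

### 1. The norm of a trace

The generators are Hermitian and satisfy $\sum_aT^aT^a=\rho$. The block row $(T^1,T^2,\dots)$ therefore has operator norm $\sqrt\rho$. In the Hilbert–Schmidt norm this gives

$$
\Big\|\sum_aT^aX_a\Big\|^2\le\rho\sum_a\|X_a\|^2 .
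$$

Starting from $\|u_aT^a\|^2=T(r)|u|^2$ and iterating, we get

$$
\|u_{a_1\dots a_i}T^{a_1}\cdots T^{a_i}\|^2\le T(r)\rho^{\,i-1}|u|^2 .
$$

Regard ${\rm Tr}(T^{a_1}\cdots T^{a_n})$ as a linear map from its first $i$ indices to the remaining $n-i$, with $0<i<n$. The Cauchy–Schwarz inequality then gives

$$
\text{operator norm}\le T(r)\,\rho^{(n-2)/2}. \tag{B1}
$$

The tensor $f^{abc}$, as a map from one index to two or from two to one, has norm $\sqrt{C_2(G)}=1$.

### 2. Proof of (4)

Let the fermion loops of $\Gamma$ carry $n_1,\dots,n_k$ generators. We first show that

$$
|w(\Gamma)|\le C_\Gamma\,\rho^{\,m},\qquad m=\tfrac12\sum_i(n_i-2)=\ell-k-\tfrac v2 , \tag{B2}
$$

by induction on the total number of generators.

*Reordering.* Exchanging two adjacent generators produces a commutator term. This is a connected graph with one generator fewer and with $m$ lowered by $1/2$. By induction and $\rho\ge3/8$, it obeys the required bound. We may thus order the generators in each trace as we please.

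*Bridges.* If removing one adjoint line disconnects $\Gamma$, then $w=0$, because the adjoint representation contains no invariant vector.

*Factorization.* Suppose the lines attached to some loop fall into two nonempty sets that are connected only through that loop. Make each set consecutive. Schur's lemma gives

$$
w(\Gamma)=\frac{T(r)d(G)}{d(r)}\,w(\Gamma_1)w(\Gamma_2)=\rho\,w(\Gamma_1)w(\Gamma_2),
$$

where $\Gamma_1$ and $\Gamma_2$ each retain the loop and one of the sets. Both have fewer generators, and $m=m_1+m_2+1$. So (B2) follows by induction.

*Remaining graphs.* A loop with a single chord has $w=1$ and $m=0$. In every other case, shrinking each fermion loop to a point gives a graph with no cut vertex and no line from a vertex to itself.

Choose any line of this graph. The vertices can be numbered so that the ends of this line come first and last, while every other vertex has an earlier and a later neighbor. This is the $st$-numbering of [17]. Cut the chosen line, taking its half at the first vertex as input and its half at the last vertex as output. Orient all other lines toward the higher number. Every vertex now has at least one incoming and one outgoing line. In each trace, place the incoming generators first.

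The cut graph is a map of the adjoint space to itself. It is the composition of the vertex maps, each tensored with an identity. By (B1) its norm is at most $T(r)^k\rho^m$. Its trace is the value of $\Gamma$, and is at most $d(G)$ times this norm in absolute value. This proves (B2).

Now let $\ell\ge2$. If $k=0$ then $m=0$. If $k\ge2$, or if $k=1$ and $v\ge2$, then $m\le\ell-2$. In these cases (4) follows from (B2).

If $k=v=1$, bring together two of the generators attached to the structure constant. The commutator terms have $v=2$. In the remaining term, $f^{abc}T^aT^b=\frac i2T^c$ leaves a graph with $k=1$, $v=0$ and $\ell$ lowered by one. All of these are $O(\rho^{\ell-2})$.

If $k=1$ and $v=0$, bring together the two ends of each chord. This gives $\rho^{\ell-1}$, plus commutator terms with $k=v=1$. The proof of (4) is complete.

### 3. Quartic invariants

The numbers $p,q,s$ are the inner products of $d_G^{abcd}$ and $t_r^{abcd}=d_r^{abcd}/T(r)$, divided by $d(G)$. Hence $|q|\le\sqrt{ps}$. By (B1), $t_r$ has norm at most $\rho$ as a map from one index to three. Hence $s\le\rho^2$.

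For the defining representations put $e=2\rho-1$. The known invariants [18] are:

| $G$ | $e$ | $24p$ | $24q$ | $24s$ |
|---|---|---|---|---|
| $SU(N)$ | $-1/N^2$ | $1-36e$ | $1-6e$ | $1+6e+18e^2$ |
| $SO(N)$ | $1/(N-2)$ | $1-9e+90e^2-72e^3$ | $1-3e+12e^2$ | $1+3e+6e^2$ |
| $Sp(N)$ | $-1/(N+2)$ | as for $SO(N)$ | as for $SO(N)$ | as for $SO(N)$ |

Let $I=\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc}$. The groups $SU(2)$, $SU(3)$ and the exceptional groups have no independent quartic Casimir. For them $t_r=(\rho-\frac16)I/(d(G)+2)$, and so $p=25/[12(d(G)+2)]$.

The cubic $1-9e+90e^2-72e^3$ is convex on $[-\frac16,\frac13]$ and equals $16/3$ at both ends. It follows that $p=5/12$ for $SU(2)$ and $p\le2/9$ for all other groups. In every case

$$
p\le\tfrac5{12},\qquad s\le\rho^2,\qquad |q|\le0.65\rho . \tag{B3}
$$

For spinors of $SO(N)$ with $N$ odd, summing fourth powers of the weights gives $t_{\rm spinor}=-\frac12t_{\rm vector}+I/[8(N-2)]$. The three special cases needed below are:

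| Theory | $p$ | $q$ | $s$ |
|---|---|---|---|
| $G_2$, 7 | 25/192 | 5/96 | 1/48 |
| $SO(7)$, 8 | 139/1500 | 53/1200 | 143/4800 |
| $SO(9)$, 16 | 115/2058 | 65/2352 | 145/4704 |

### 4. Representations with $\rho<2/3$

For nonzero dominant weights, the Casimir of a sum exceeds the sum of the Casimirs. So the smallest Casimir occurs for a fundamental weight. For the fundamental weights of the classical groups, $\rho$ equals

$$
\frac{i(N-i)(N+1)}{2N^2},\qquad \frac{i(N+2-i)}{2(N+2)},\qquad \frac{i(N-i)}{2(N-2)},\qquad \frac{N(N-1)}{16(N-2)} .
$$

These refer to the rank $i$ antisymmetric tensors of $SU(N)$, $Sp(N)$ and $SO(N)$, and to the spinors of $SO(N)$. For $G_2,F_4,E_6,E_7,E_8$ the smallest values are $\frac12,\frac23,\frac{13}{18},\frac{19}{24},1$ [19]. The other fundamental representation of $G_2$ is the adjoint.

Thus $\rho\ge3/8$ always, and every weight that is not fundamental has $\rho>3/4$. Up to automorphisms and isomorphisms of the algebras, including the triality of $SO(8)$, the representations with $\rho<2/3$ are:

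- the defining representations of $SU(N)$ and $Sp(N)$;
- the vectors of $SO(N)$ with $N\ge6$;
- the three special cases listed above.

## Appendix C: Proof of the Bounds

All polynomials with decimal coefficients in this appendix, and their quoted values, are in units of $10^6$. Rounding errors are far smaller than the margins.

### 1. First and second order

$K_1$ increases with $\rho$. So does $K_2$, because

$$
D\,\frac{d\ln K_2}{d\rho}=\frac7\rho+\frac{51/8}{\rho+5/88}-\frac{49/4}{\rho+7/4}>0 .
$$

Both therefore lie between their values at $\rho=3/8$ and at $\rho=\infty$.

### 2. Lower bounds at third and fourth order

Define

$$
X_3=\rho(U_3+D\Phi_3)-\tfrac{79}{100}D^5,\qquad X_4=\rho(U_4+D\Phi_4)-\tfrac1{25}D^7 .
$$

If $X_3>0$ then $K_3>0.811$, and if $X_4>0$ then $K_4>2.41$. It suffices to show that both are positive for every theory other than the $SU(2)$ doublet. We use the consequence of $|q|\le\sqrt{ps}$ that

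$$
Ap+Bq+Cs\ge\Big(A-\frac{B^2}{4C}\Big)p\qquad\text{for } C>0. \tag{C1}
$$

*Third order, $\rho\ge2/3$.* By (C1) and (B3), $\Phi_3\ge-132291\,p>-55200$. Hence

$$
X_3\ge-0.0133-0.5462\rho-0.5031\rho^2+1.4374\rho^3+0.6659\rho^4+1.5803\rho^5 .
$$

The coefficients change sign once, and the value at $\rho=2/3$ is $0.164$. The polynomial is therefore positive for all $\rho\ge2/3$.

*Fourth order, $2/3\le\rho<1$.* The group $SU(2)$ has no representation in this range, so $p\le2/9$. On this interval

$$
P>-216710,\qquad |Q|<1710350,\qquad S>3147200 .
$$

Then (C1) gives $\Phi_4>-10^5$, and

$$
X_4\ge-0.0330-1.8681\rho-2.9825\rho^2+2.2884\rho^3-1.9969\rho^4-1.6441\rho^5+31.7962\rho^6+0.0567\rho^7 .
$$

This exceeds $0.25$ at $\rho=2/3$. Divided by $\rho^3$, it is increasing for $\rho\ge2/3$.

*Fourth order, $\rho\ge1$.* Here $P>0$ and $Q<0$. By (B3),

$$
\Phi_4\ge0.65\,\rho\,Q-695093\rho^4 .
$$

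With $u=\rho-1\ge0$ this gives

$$
X_4\ge10.2+10.2u+29.8u^2+142.8u^3+209.1u^4+120.5u^5+24.5u^6+0.05u^7>0 .
$$

*Both orders, $\rho<2/3$.* We go through the list in Appendix B.4. The three special cases appear in Table I and exceed both thresholds.

For $SU(N)$ with $N\ge3$ we have $-\frac19\le e<0$, and

$$
\begin{aligned}
X_3&=0.1703+1.3257e+3.2365e^2+2.9036e^3+0.8587e^4+0.0494e^5,\\
X_4&=0.7352+7.4733e+25.8067e^2+36.6273e^3+22.3600e^4+4.9754e^5+0.1415e^6+0.0004e^7 .
\end{aligned}
$$

For $Sp(N)$ with $N\ge4$ and $SO(N)$ with $N\ge6$ we have $-\frac16\le e\le\frac14$, and

$$
\begin{aligned}
X_3&=0.1703+1.2856e+2.6495e^2+0.6486e^3-1.4985e^4-0.5997e^5,\\
X_4&=0.7352+4.3845e+12.0165e^2+32.1855e^3+25.4775e^4-5.4872e^5-8.9081e^6-1.7288e^7 .
\end{aligned}
$$

Each of these four polynomials increases on its interval. Indeed, in each derivative the constant and linear terms have a positive sum, and the quadratic term outweighs all higher ones. Their values at the left endpoints are $0.059$, $0.177$, $0.026$ and $0.209$. This proves the lower bounds in (9).

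### 3. Upper bounds at third and fourth order

By (B3), $\Phi_3\le32784+313952\rho+276451\rho^2$. Therefore

$$
\frac{1707552}{11^5}D^5-\rho(U_3+D\Phi_3)\ge0.17+1.22\rho+1.41\rho^2-0.43\rho^3+1.32\rho^4>0 .
$$

By (A1) this is the statement $K_3<98/9$.

At fourth order, (B3) gives $Ss\le(0.577+4.320\rho)\rho^2$ for all $\rho$. For $\rho\le1$ we use $P<363810$ and $|Q|<3080000$. For $\rho\ge1$ we use $Pp\le\frac5{12}P$ and $Qq\le-0.65\rho Q$. In both cases

$$
\Phi_4\le0.16+2.01\rho+2.16\rho^2+6.05\rho^3 .
$$

It follows that

$$
\rho(U_4+D\Phi_4)\le0.32\rho+15.66\rho^2+44.00\rho^3+71.15\rho^4+71.54\rho^5+35.27\rho^6+0.84\rho^7 .
$$

Term by term this is smaller than

$$
\tfrac{11}{25}D^7\ge0.36+3.98\rho+18.79\rho^2+49.21\rho^3+77.33\rho^4+72.91\rho^5+38.19\rho^6+8.57\rho^7 .
$$

Hence $K_4<\frac{11}{25}\cdot\frac{14641}{243}<27$, which completes the proof of (9).

## References

[1] W. E. Caswell, Phys. Rev. Lett. 33, 244 (1974); T. Banks and A. Zaks, Nucl. Phys. B 196, 189 (1982).

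[2] T. A. Ryttov, *Conformal Behavior at Four Loops and Scheme (In)Dependence*, arXiv:1408.5841.

[3] J. A. Gracey and R. M. Simms, arXiv:1504.00186; J. A. Gracey, R. H. Mason, T. A. Ryttov and R. M. Simms, arXiv:2306.09056.

[4] M. Mojaza, C. Pica, T. A. Ryttov and F. Sannino, arXiv:1206.2652.

[5] G. Grunberg, Phys. Rev. D 46, 2228 (1992); T. A. Ryttov, Phys. Rev. Lett. 117, 071601 (2016).

[6] P. A. Baikov, K. G. Chetyrkin and J. H. Kühn, arXiv:1606.08659; F. Herzog, B. Ruijl, T. Ueda, J. A. M. Vermaseren and A. Vogt, arXiv:1701.01404.

[7] T. A. Ryttov and R. Shrock, arXiv:1703.08558.

[8] L. Di Pietro and M. Serone, arXiv:2003.01742.

[9] J.-W. Lee, arXiv:2008.12223. For four-quark operators see J. Rong, E. Stamou and T. Steudtner, arXiv:2611.18828.

[10] J. A. Gracey, I. Jack and D. R. T. Jones, arXiv:2601.07596; N. Volchanskiy, A. V. Kotikov, I. A. Kotikov and R. N. Lee, arXiv:2611.37308.

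[11] T. A. Ryttov and R. Shrock, arXiv:1709.05358.

[12] Z. Li, M.-x. Luo, T.-Z. Yang and H. X. Zhu, *Six-Loop Renormalization in Quantum Electrodynamics*, arXiv:2611.15366.

[13] S. J. Brodsky and P. Huet, Phys. Lett. B 417, 145 (1998).

[14] L. F. Abbott, Nucl. Phys. B 185, 189 (1981).

[15] R. Shrock, arXiv:1301.3209.

[16] T. Luthe, A. Maier, P. Marquard and Y. Schröder, arXiv:1612.05512; P. A. Baikov, K. G. Chetyrkin and J. H. Kühn, arXiv:1702.01458.

[17] A. Lempel, S. Even and I. Cederbaum, in *Theory of Graphs* (Gordon and Breach, 1967), p. 215.

[18] T. van Ritbergen, J. A. M. Vermaseren and S. A. Larin, arXiv:hep-ph/9701390; T. van Ritbergen, A. N. Schellekens and J. A. M. Vermaseren, arXiv:hep-ph/9802376.

[19] A. D. Bond and D. F. Litim, arXiv:1608.00519.
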